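# Energy selection of kink band geometry in laminated structures

Claude

*Autonomous unpublished manuscript*

## Abstract

Analytical models of kink banding begin by assuming a straight band. That assumption is removed here from the laminate model of Wadee, Völlmecke, Haley and Yiatros. Under an explicit condition on the material constants, and with bending neglected, the least energy needed to shorten a wide stack of laminae is found exactly over all plane deformations. Only straight bands attain it, and their orientation, rotation and propagation pressure follow from one algebraic equation. With bending restored, two-sided bounds on the energy of a band boundary show that thin laminae form a single band and give the width of the first band. For published carbon/PEEK data these bounds differ by about 1%. Bounds for three-dimensional deformations are also derived.

## 1 Introduction

Rock strata, stacks of paper and fibre composites respond to layer-parallel compression in much the same way. The layers turn through a finite angle $\alpha$ inside a strip of width $b$ and orientation $\beta$, and remain straight elsewhere [1–3]. Wadee *et al.* [4] described this process in laminates with rigid links and springs, obtaining the load and the width as functions of $\alpha$. The orientation had to be taken from experiment, which they identified as a shortcoming, and rotation was halted by a separate lock-up rule. Zidek and Völlmecke [5] subsequently studied imperfections and the band inclination within the same framework.

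Other work treats the broadening of an existing band. Moran *et al.* [6] used an energy balance to find a broadening stress and a preferred orientation. Fu and Zhang [7] determined the stress and both angles from jump conditions in finite elasticity, and Jensen [8] and Skovsgaard and Jensen [9] allowed more general materials. Fibre bending was included, at a prescribed orientation, in [10, 11]. All of these analyses postulate a deformation that varies in one direction only. As energy calculations they therefore give upper bounds, and they leave open whether curved, tapered, crossing or diffuse patterns cost less.

The present paper supplies the lower bounds. For the constitutive model of [4], three results are established.

1. The best straight band is optimal among **all** plane deformations, and every minimizer consists of such bands. The geometry is thus derived along with the load and the angles.
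2. The energy of a band boundary lies between two explicit integrals. When their ratio is below two, minimizers converge to a **single** band as the laminae become thin.
3. Under displacement control, the first band has a width proportional to the geometric mean of the lamina thickness and the strut length.

To the author's knowledge, such statements have not previously been proved for kinking in composites. The tools come from elsewhere. Bounding an energy by adding a Jacobian is the method of polyconvexity [12], used for two-phase isotropic solids in [13]. The rigidity argument is in the spirit of [14]. The boundary estimate adapts the device of Jin and Kohn [15], which has also been applied to smectics [16]. The criterion for the first band is the Maxwell displacement of Hunt *et al.* [17].

## 2 Review of the discrete model

Write $u=1-\cos\alpha$. In [4], the interlamina dilation and shearing displacements, divided by the lamina thickness $t$, are

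$$e=\tan\beta\sin\alpha-u,\qquad \gamma=\sin\alpha+u\tan\beta. \tag{1}$$

With the linear–hardening shear law used there for validation, the energy per unit volume is

$$W=\tfrac12Ee^2+\Phi(\gamma),\qquad
\Phi=\begin{cases}\tfrac12G\gamma^2,&|\gamma|\le\gamma_C,\\[2pt] \tfrac12h\gamma^2+\tau_0|\gamma|-\tfrac12\tau_0\gamma_C,&|\gamma|\ge\gamma_C.\end{cases} \tag{2}$$

Here $E$ is the transverse modulus, $G>h>0$ are the initial and final shear moduli, and $\tau_0=(G-h)\gamma_C$. The yield stress is $\tau_C=G\gamma_C$. The complementary energy is

$$\Phi^*(\tau)=\max_\gamma\,[\tau\gamma-\Phi(\gamma)]=\frac{\tau^2}{2G}+\frac{\kappa}{2}(|\tau|-\tau_C)_+^2,\qquad \kappa=\frac1h-\frac1G .$$

The laminae are inextensible. Their axial modulus $E_{11}$ enters through the bending stiffness $B=E_{11}t^2/12$ and an in-line spring of stiffness $k=E_{11}/L$, both per unit cross-sectional area, where $L$ is the strut length. Under an axial pressure $p$, the energy $bW+B\alpha^2/b-pbu$ is made stationary in $\alpha$ and $b$ at a given $\beta$.

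## 3 Field model for laminated struts

### 3.1 Potential energy formulation

#### 3.1.1 Kinematics and strain energy

The strut occupies $0\le x\le L$, $0\le y\le H$, with the laminae along $x$. A deformation is any Lipschitz map $\mathbf r=(x-w,\ y+v)$ that leaves every lamina unstretched. Thus

$$\mathbf r_x=\mathbf a=(\cos\alpha,\sin\alpha),\qquad \mathbf r_y=\gamma\mathbf a+(1+e)\mathbf n,\qquad \mathbf n=(-\sin\alpha,\cos\alpha), \tag{3}$$

with $|\alpha|\le\pi$ and $w_x=u$. Rigid platens impose $w=v=0$ at $x=0$, and $w=\Delta>0$ with $v$ constant at $x=L$. The strain energy per unit breadth is

$$U=\iint\left[W(e,\gamma)+\tfrac12B\alpha_x^2\right]dx\,dy. \tag{4}$$

When $B>0$, the angle $\alpha$ is taken to be Lipschitz and zero at the platens. Setting $B=0$ permits sharp corners.

Two lateral conditions are considered. With *free edges*, nothing is imposed. In a *repeating cell*, which represents a wide stack, the outer laminae are congruent: $(w,v)(x,H)=(w,v)(x+x_0,0)$ for some $x_0$. Displacements are continued as constants beyond the platens. The laminae inside the cell may take any shapes.

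If the displacement depends only on $x+y\tan\beta$, then $\mathbf r_y=(0,1)+\tan\beta\,(-u,\sin\alpha)$ and (1) is recovered.

#### 3.1.2 A geometric identity

By (3), the Jacobian of the displacement is

$$J=w_yv_x-w_xv_y=\det\nabla\mathbf r-\operatorname{tr}\nabla\mathbf r+1=(2+e)u-\gamma\sin\alpha. \tag{5}$$

It vanishes pointwise for a straight band. For a general deformation, Green's theorem and the platen conditions give

$$\iint J=S(H)-S(0),\qquad S(y)=\int_0^L(w-\tfrac12\Delta)\,v_x\,dx .$$

Since $0\le w\le\Delta$ and $v_x^2\le2w_x$, the Cauchy–Schwarz inequality gives $|S|\le\frac12\Delta\sqrt{2L\Delta}$. Therefore

$$\iint J=0\ \text{ (repeating cell)},\qquad \Big|\iint J\Big|\le\Delta\sqrt{2L\Delta}\ \text{ (free edges)}. \tag{6}$$

### 3.2 Equilibrium equations

The candidate band is defined by a solution $\gamma=\gamma_*>\gamma_C$, $s>0$ of

$$s^2=\frac{2\Phi(\gamma)-\tau\gamma}{\tau\gamma-\tau^2/E},\qquad \gamma+\frac{\tau s^2}{E}=2s,\qquad \tau=\Phi'(\gamma). \tag{7}$$

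This is one algebraic equation for $\gamma_*$. Its solution determines

$$\alpha_*=2\arctan s,\quad \lambda=\frac{\tau}{\sin\alpha_*},\quad p_*=\frac{\tau\gamma_*}{\sin^2\alpha_*},\quad T=\tan\beta_*=\Big(1-\frac\lambda E\Big)s. \tag{8}$$

These are Maxwell and jump conditions of the kind used in [6, 7], specialized to (2). The additional condition that will secure global optimality is

$$2\lambda-p_*>\frac{\lambda^2}{\min(E,G)}. \tag{9}$$

Put $u_*=1-\cos\alpha_*=s\sin\alpha_*$ and $e_*=-\lambda u_*/E=-\tau s/E$. The first equation in (7) reads $2W(e_*,\gamma_*)=\tau\gamma_*(1+s^2)$. Since $1+\cos\alpha_*=2/(1+s^2)$, equations (7) become

$$W(e_*,\gamma_*)=p_*u_*,\qquad \gamma_*=(2+e_*)s. \tag{10}$$

Using $\Phi+\Phi^*=\tau\gamma_*$, it follows that

$$(2\lambda-p_*)u_*=\Phi^*(\tau)+\frac{\tau^2s^2}{2E},\qquad \lambda^2u_*=\tfrac12\tau^2(1+s^2). \tag{11}$$

Substituting $(\alpha_*,\beta_*)$ in (1) returns $e_*$. It also returns $\gamma_*$, because both (1) and (10) make $J$ vanish.

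Condition (9) and equation (11) imply $\Phi^*(\tau)>\tau^2/2E$, whence $s<1$. Moreover, $2(p_*-\lambda)u_*=2\Phi-\tau\gamma_*=\tau_0(\gamma_*-\gamma_C)>0$, so (9) also gives $\lambda<E$. Hence

$$0<2\beta_*<\alpha_*<\pi/2,\qquad p_*<2\lambda-\lambda^2/G\le G.$$

A solution satisfying (9) exists whenever

$$E\ge G,\qquad \tau_C\Big(\frac1h+\frac1G+\frac1E\Big)\le\sqrt{\frac{2(G-h)}{G+h}}. \tag{12}$$

To see this, put $A=1/G-1/E\ge0$. The first equation in (7) becomes

$$s^2=\frac{\kappa\tau_C(\tau-\tau_C)}{\tau[A\tau+\kappa(\tau-\tau_C)]}.$$

At $\tau=2\tau_C$ this lies between $(G-h)/[2(G+h)]$ and $\frac12$, while $\gamma=\tau_C(1/G+1/h)$. By (12), $\gamma+\tau s^2/E-2s\le0$ there. This expression tends to infinity with $\tau$, so it has a root with $\tau\ge2\tau_C$.

By (11), condition (9) is equivalent to $A\tau^2s^2<\kappa(\tau-\tau_C)^2$. This holds at the root because $A\tau^2s^2<\kappa\tau_C(\tau-\tau_C)$.

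For the rest of Section 3, a solution of (7) satisfying (9) is fixed.

### 3.3 Global minimum of the energy

#### 3.3.1 A pointwise inequality

Define the residual

$$R(\alpha,e,\gamma)=W+\lambda J-p_*u. \tag{13}$$

At fixed $\alpha$ it is least at $e_0=-\lambda u/E$ and $\gamma_0=\Phi^{*\prime}(\lambda\sin\alpha)$, where its value is

$$\rho(\alpha)=(2\lambda-p_*)u-\frac{\lambda^2u^2}{2E}-\Phi^*(\lambda\sin\alpha). \tag{14}$$

The central step is to show that this even function is non-negative. At $\alpha_*$ the minimizer is $(e_*,\gamma_*)$, and (10) gives $\rho(\alpha_*)=0$. Also $(2+e_*)\sin\alpha_*=\gamma_*(1+\cos\alpha_*)$, so

$$\rho'(\alpha_*)=\lambda[(2+e_*)\sin\alpha_*-\gamma_*\cos\alpha_*]-p_*\sin\alpha_*=\lambda\gamma_*-p_*\sin\alpha_*=0 .$$

Define $\alpha_1\in(0,\alpha_*)$ by $\lambda\sin\alpha_1=\tau_C$. On $[0,\alpha_1]$ and $[\pi-\alpha_1,\pi]$, the identity $\sin^2\alpha=u(2-u)$ gives

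$$\rho=u\left[2\lambda-p_*-\frac{\lambda^2}{2}\Big(\frac uE+\frac{2-u}{G}\Big)\right], \tag{15}$$

and the bracket is positive by (9).

On $[\alpha_1,\pi-\alpha_1]$, the function $\rho$ coincides with

$$q(\alpha)=(2\lambda-p_*)u-\frac{\lambda^2u^2}{2E}-\frac{\lambda^2\sin^2\alpha}{2G}-\frac\kappa2(\lambda\sin\alpha-\tau_C)^2 .$$

This is a trigonometric polynomial of degree at most two, so it has at most four zeros per period, counted with multiplicity. It is negative at $0$ and $2\pi$, and positive at $\alpha_1$ and $\pi-\alpha_1$ by (15). Two zeros therefore lie outside $[\alpha_1,\pi-\alpha_1]$. The double zero at $\alpha_*$ accounts for the other two. Hence $q$ is positive elsewhere on that interval, and $q''(\alpha_*)>0$.

Thus $\rho\ge0$ on $[-\pi,\pi]$, and it vanishes only at $0$ and $\pm\alpha_*$, in each case quadratically. Since $\Phi-\frac12h\gamma^2$ is convex,

$$R\ge\tfrac12|\mathbf z|^2\ge c\,d^2,\qquad \mathbf z=\big(\sqrt{2\rho},\ \sqrt E\,(e-e_0),\ \sqrt h\,(\gamma-\gamma_0)\big). \tag{16}$$

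Here $d$ is the distance from $(\alpha,e,\gamma)$ to the nearest of the *straight state* $(0,0,0)$ and the two *kinked states* $(\pm\alpha_*,e_*,\pm\gamma_*)$. The second inequality uses the fact that $e_0$ and $\gamma_0$ are Lipschitz in $\alpha$. Throughout, $c$ and $C$ denote positive constants that depend only on $E$, $G$, $h$ and $\gamma_C$.

Integrating (13) now gives, for every deformation,

$$U=p_*H\Delta-\lambda\iint J+\iint\left(R+\tfrac12B\alpha_x^2\right). \tag{17}$$

#### 3.3.2 Shape of the minimizers

Let $\varphi_\pm=\frac12(w/u_*\pm v/\sin\alpha_*)$. Both gradients vanish in the straight state. In the kinked state of sign $\pm$, $\nabla\varphi_\pm=(1,\pm T)$ and $\nabla\varphi_\mp=0$. Consequently

$$|\partial_y\varphi_\pm\mp T\,\partial_x\varphi_\pm|\le Cd. \tag{18}$$

Suppose that $d=0$ almost everywhere. Then $\varphi_\pm$ depends only on $x\pm Ty$, its derivative is $0$ or $1$, and $\varphi_+'\varphi_-'=0$. The platen conditions make $\varphi_\pm'$ vanish on lines that meet a platen. The kinked region is therefore made of straight lines at $\pm\beta_*$ running from edge to edge, and the two families do not overlap. Such a deformation is said to *consist of straight bands*.

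A single band of width $\Delta/u_*$ fits in the strut if $L\ge HT+\Delta/u_*$. By (10), its energy for $B=0$ is $p_*H\Delta$. Together with (6), (16) and (17), this proves the main result.

> **Theorem 1.** Let (7) have a solution satisfying (9), as it does under (12). For any $B\ge0$, every deformation of a repeating cell satisfies
> $$U\ge p_*H\Delta+c\iint d^2 .$$
> If $B=0$ and $L\ge HT+\Delta/u_*$, then $\min U=p_*H\Delta$, and every minimizer consists of straight bands with rotation and orientation $\pm(\alpha_*,\beta_*)$. With free edges, the inequality holds after $\lambda\Delta\sqrt{2L\Delta}$ is subtracted from its right-hand side.

In particular, the solution of (7) satisfying (9) is unique, since any two describe the same minimizers. Under a dead pressure $p\le p_*$, no deformation of the cell has lower potential energy than the straight state. For free edges, any deformation with $U\le p_*H\Delta$ has $\iint d^2\le C\Delta\sqrt{L\Delta}$. This is small compared with the band area $H\Delta/u_*$ when $L\Delta\ll H^2$, so the same states are selected.

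### 3.4 Bending energy and band width

Now take $B>0$ and a repeating cell. By (17), the excess energy is

$$j=\frac UH-p_*\Delta=\frac1H\iint\left(R+\tfrac12B\alpha_x^2\right).$$

Let $R_b(\alpha)$ and $\mathbf z_b(\alpha)$ denote $R$ and $\mathbf z$ along the *band path*, that is, along (1) with $\tan\beta=T\operatorname{sgn}\alpha$. On this path $R_b=W-p_*u$. Define

$$\Gamma_-=\sqrt B\int_0^{\alpha_*}|\mathbf z_b|\,d\alpha,\qquad \Gamma_+=\sqrt B\int_0^{\alpha_*}\sqrt{2R_b}\,d\alpha. \tag{19}$$

Both are proportional to $t$, and $0<\Gamma_-\le\Gamma_+$. Their integrands coincide for $\alpha\ge\alpha_1$, where $\gamma$ and $\gamma_0$ both lie on the hardening branch.

#### 3.4.1 Upper bound

Let the displacement depend on $x+Ty$ alone. Raise $\alpha$ from $0$ to $\alpha_*$ according to $\frac12B\alpha'^2=R_b+\eta$, with $\eta=2B\alpha_*^2/\Delta^2$. Hold it at $\alpha_*$, and then lower it in the same way.

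Each transition has length at most $\Delta/2$ and contributes to $j$ at most

$$\int_0^{\alpha_*}\sqrt{2B(R_b+\eta)}\,d\alpha\le\Gamma_++2B\alpha_*^2/\Delta .$$

As $u_*<1$, the transitions shorten a lamina by less than $\Delta$, and the plateau can supply the remainder. Hence, if $L\ge HT+2\Delta/u_*$, there is a deformation with

$$j\le2\Gamma_++\pi^2B/\Delta. \tag{20}$$

#### 3.4.2 Lower bound

The aim is to bound the energy density below by a divergence. Put $\ell=\operatorname{sgn}\alpha\ \mathbf z\cdot\mathbf z_b/|\mathbf z_b|$ for $0<|\alpha|<\alpha_*$, and $\ell=0$ otherwise. By (16), $|\ell|\le\sqrt{2R}$.

Since $\mathbf z$ is affine in $e$ and $\gamma$, one may write $\ell=\ell_0(\alpha)+\mathbf m(\alpha)\cdot\mathbf r_y$ with bounded coefficients. Define

$$\mathbf M=\int_0^\alpha\mathbf m\,d\alpha',\qquad
\boldsymbol\Sigma=\Big(\int_0^\alpha\ell_0\,d\alpha'+\mathbf M\cdot\mathbf r_y,\ \ -\int_0^\alpha\mathbf M\cdot\mathbf n\,d\alpha'\Big).$$

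Compatibility gives $\mathbf r_{yx}=\alpha_y\mathbf n$. The terms in $\alpha_y$ therefore cancel, leaving $\operatorname{div}\boldsymbol\Sigma=\ell\alpha_x$. Since $R+\frac12B\alpha_x^2\ge\sqrt{2BR}\,|\alpha_x|$,

$$Hj\ge\sqrt B\iint|\operatorname{div}\boldsymbol\Sigma|. \tag{21}$$

Along the band path $d\mathbf r_y/d\alpha=\pm T\mathbf n$, so $d(\Sigma_1\pm T\Sigma_2)/d\alpha=\ell=\pm|\mathbf z_b|$. Also $\boldsymbol\Sigma=0$ at $\alpha=0$, and $|\mathbf z_b|$ is even. In the two kinked states, therefore,

$$\boldsymbol\Sigma\cdot(1,\pm T)=g,\qquad g=\Gamma_-/\sqrt B. \tag{22}$$

Multiply $\operatorname{div}\boldsymbol\Sigma$ by the weight $1-2w/\Delta$, which lies in $[-1,1]$, and integrate by parts. The platen terms vanish because $\alpha=0$ there. The edge terms cancel because $\Sigma_2$ depends only on $\alpha$ and the outer laminae are congruent. Since $\iint u=H\Delta$, equation (21) yields

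$$Hj\ge\frac{2\sqrt B}{\Delta}\iint\nabla w\cdot\boldsymbol\Sigma=2H\Gamma_-+\frac{2\sqrt B}{\Delta}\iint Q,\qquad Q=\nabla w\cdot\boldsymbol\Sigma-gu .$$

Both $\nabla w$ and $\boldsymbol\Sigma$ lie within $Cd$ of their values in the nearest state. There are two cases.

- If that state is straight, both values are zero and $u\le d^2/2$, so $|Q|\le Cd^2$.
- If it is kinked, $Q$ vanishes in that state by (22), so $|Q|\le C(d+d^2)$. In this case $\sqrt{u_*}\le\sqrt u+d$.

In both cases $|Q|\le C(d\sqrt u+d^2)$. The Cauchy–Schwarz inequality and $\iint d^2\le CHj$ now give

$$j\ge2\Gamma_-\left[1-C\left(\sqrt{j/\Delta}+j/\Delta\right)\right] \tag{23}$$

for every deformation, whatever the values of $L$ and $H$.

#### 3.4.3 Number of bands

Fix $L$, $H$ and $\Delta$, and let $t\to0$. Consider deformations with $j\le2\Gamma_+(1+o(1))$. Then $d\to0$ in $L^2$, so the functions $\varphi_\pm$ are bounded in $H^1$ and converge in $L^2$ along a subsequence.

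Let $\theta(\alpha)$ equal $0$ below $\alpha_*/3$ and $1$ above $2\alpha_*/3$, and be linear in between. Since $\rho$ has a positive minimum on the middle interval,

$$\iint|\partial_x\theta(\pm\alpha)|\le CHj/\sqrt B=O(1),\qquad |\partial_x\varphi_\pm-\theta(\pm\alpha)|\le Cd .$$

Hence $\partial_x\varphi_\pm$ differs in $L^1$ by $O(\varepsilon)+o(1)$ from its running mean over a length $\varepsilon$ in $x$. That mean is a difference quotient of $\varphi_\pm$, and so it converges. As $\varepsilon$ is arbitrary, $\partial_x\varphi_\pm$ converges in $L^1$. By (18), so does $\partial_y\varphi_\pm$.

The limit has $d=0$ and consists of straight bands. Their number $N$ is finite, by the bound on the variation of $\theta$. The field $\boldsymbol\Sigma$ also converges in $L^1$. By (22), the divergence of its limit has total mass $gH$ on each of the $2N$ band boundaries. The mass of a measure is lower semicontinuous under distributional convergence, so (21) gives $N\Gamma_-\le\Gamma_+$.

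> **Theorem 2.** Consider a repeating cell with $L\ge HT+2\Delta/u_*$, and let $t\to0$ with everything else fixed. Then
> $$2\Gamma_-(1-o(1))\le\inf U/H-p_*\Delta\le2\Gamma_+(1+o(1)).$$
> Deformations within $o(t)$ of the least energy converge, along subsequences and with gradients in $L^1$, to at most $\Gamma_+/\Gamma_-$ straight bands. If $\Gamma_+<2\Gamma_-$, the limit is one band of width $\Delta/u_*$ and angles $\pm(\alpha_*,\beta_*)$.

#### 3.4.4 Formation of the first band

Restore the in-line spring and prescribe the total end displacement $\delta$. The total potential energy is $V=U+\frac12kH(\delta-\Delta)^2$, and the straight state carries the pressure $p=k\delta$. Relative to that state, a deformation has energy

$$H\left[\tfrac12k\Delta^2-(p-p_*)\Delta+j\right].$$

The straight state is therefore a global minimizer precisely up to the pressure

$$p_J=p_*+\inf\left(\tfrac12k\Delta+j/\Delta\right),$$

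where the infimum is over all deformations and all $\Delta>0$.

Let $t\to0$ with $L>HT$. Choosing $\Delta=2\sqrt{\Gamma_+/k}$ in (20) bounds the infimum by $2\sqrt{k\Gamma_+}\,(1+o(1))$. Any deformation that meets this bound has $j/\Delta\to0$, so (23) gives $j\ge2\Gamma_-(1-o(1))$. Hence

$$\tfrac12k\Delta+\frac{2\Gamma_-(1-o(1))}{\Delta}\le \tfrac12k\Delta+\frac j\Delta\le2\sqrt{k\Gamma_+}\,(1+o(1)).$$

Minimizing the left-hand side bounds $p_J$ from below, and solving the quadratic inequality bounds $\Delta$.

> **Corollary.** To leading order as $t\to0$,
> $$2\sqrt{k\Gamma_-}\le p_J-p_*\le2\sqrt{k\Gamma_+}.$$
> For deformations that attain the infimum to within a factor $1+o(1)$, the effective width $b=\Delta/u_*$ satisfies
> $$\left|\frac b{b_*}-1\right|\le\sqrt{1-\frac{\Gamma_-}{\Gamma_+}}+o(1),\qquad b_*=\frac2{u_*}\sqrt{\frac{\Gamma_+L}{E_{11}}}. \tag{24}$$

## 4 Quantitative investigations

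### 4.1 Comparison with experimental results

The formulae have been evaluated by hand for the APC-2/AS4 rods of Kyriakides *et al.* [2], using the values adopted in [4]. The moduli are $E_{11}=130.76$, $E=10.40$, $G=6.03$ and $h=0.68$ kN/mm². The other data are $\gamma_C=0.012$, $t=0.007$ mm and $L=76$ mm.

The two sides of the second inequality in (12) are $0.125$ and $1.26$, so Theorem 1 applies with a wide margin. Equation (7) gives $\gamma_*=0.7027$ and $s=0.3546$, with $\lambda=0.860$ kN/mm².

At $\alpha/\alpha_*=\frac18,\dots,\frac78$, the values of $R_b$ are $7.2$, $15.8$, $21.8$, $23.1$, $19.3$, $11.9$ and $3.9$ N/mm². Quadrature gives $\Gamma_+\approx2.3$ N/mm, with $\Gamma_-$ about 1% smaller. The two integrands differ only below $\alpha_1=0.084$, a range that contributes less than a tenth of $\Gamma_+$. The single-band condition is therefore comfortably met.

| Quantity | Discrete model [4] | Field model | Experiment [2] |
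|---|---|---|---|
| Orientation $\beta$ | input | $18.0^\circ$ | $12^\circ$–$16^\circ$ |
| Final rotation $\alpha$ | lock-up rule $2\beta$ | $39^\circ$ | – |
| Plateau pressure (kN/mm²) | 0.969–0.992 | $p_*=0.960$ | – |
| Strength estimate (kN/mm²) | plateau value used | $p_J\approx1.09$ | $1.119\pm0.043$ |
| Width $b/t$ | 17.0–19.5 | $47$, within about 10% | 11–36 |

No measured feature of the band enters the field model. The orientation is slightly overestimated, and the width more so. The closeness of $p_J$ to the measured strength should be treated cautiously, since initiation in real specimens depends on fibre misalignment [1, 2].

The propagation stress measured for this material is about 40% of its strength [18], well below the plateau of either model. Law (2) is fitted to strains of a few per cent, and neither model represents fibre breakage.

### 4.2 Parametric studies and discussion

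#### 4.2.1 Orientation angle and moduli

As $\gamma_C\to0$ with the moduli fixed and $E\ge G$, equation (7) has a root with $\gamma_*\sim2s$ and $s^3\sim\tau_0/[2h(1-h/E)]$. For this root $\tau/\tau_C\to\infty$, so it satisfies (9), and $\lambda\to h$. Therefore

$$\tan\beta_*\sim\Big(1-\frac hE\Big)^{2/3}\Big(\frac{\tau_0}{2h}\Big)^{1/3}.$$

The orientation is governed mainly by the ratio of yield stress to hardening modulus. For the data above this formula gives $19^\circ$. The axial modulus has no effect on $p_*$, $\alpha_*$ or $\beta_*$, while (24) gives $b_*\propto(tL)^{1/2}E_{11}^{-1/4}$.

The tensile dilation law does not affect $p_*$ either. If $\frac12Ee^2$ is replaced for $e>0$ by any non-negative energy, the residual there is still at least $R(\alpha,0,\gamma)\ge0$. The optimal band has $e_*<0$, so its energy is unchanged.

#### 4.2.2 Other shear laws

For perfect plasticity ($h=0$, $E\ge G$), take $\lambda=\tau_C$ and replace $p_*$ by $2\tau_C-\tau_C^2/G$. Expression (15) then applies at all angles and is non-negative. Comparison with the band $\alpha=90^\circ$, $\beta=45^\circ$ gives, for a sufficiently long repeating cell with $B=0$,

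$$2\tau_C-\frac{\tau_C^2}{G}\le\frac{\inf U}{H\Delta}\le2\tau_C-\frac{\tau_C^2}{2G}.$$

For the Ramberg–Osgood law $\gamma=\tau/G+k_0\tau^n$ with $n>1$, suppose again that (7) has a solution satisfying (9). As before, $\alpha_*<\pi/2$ and $\rho$ has a double zero there. Writing $\zeta=\lambda\sin\alpha$ and using $u^2=2u-\sin^2\alpha$,

$$\rho=\Big(2\lambda-p_*-\frac{\lambda^2}E\Big)u+\frac{\zeta^2}{2E}-\frac{\zeta^2}{2G}-\frac{k_0\zeta^{n+1}}{n+1}.$$

For $0<\alpha\le\pi/2$, $u=1-\sqrt{1-\zeta^2/\lambda^2}$. By (9), the first three terms then form a power series in $\zeta^2$ with positive coefficients. Thus $\rho/\zeta^{n+1}$ is strictly convex in $\log\zeta$, and the double zero is its unique minimum. For $\alpha>\pi/2$, $u$ is larger at the same $\zeta$, so $\rho>0$.

The minimum energy and the description of the minimizers in Theorem 1 therefore hold for this law too. In the rigid limit $E,G\to\infty$, equation (7) gives $\cos\alpha_*=1/n$ and $\beta_*=\alpha_*/2$. The angles are thus sensitive to the shear response at large strain.

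#### 4.2.3 Three-dimensional deformations

Consider a rod with a smooth cross-section $\omega$, transverse displacement $\mathbf v$, $\det\nabla\mathbf r>0$ and $B=0$. Let $\gamma_i=\mathbf a\cdot\partial_i\mathbf r$ for $i=2,3$. Let $F$ be the $2\times2$ matrix obtained by projecting $\partial_2\mathbf r$ and $\partial_3\mathbf r$ onto the plane normal to $\mathbf a$, with singular values $1+e_2$ and $1+e_3$. A transversely isotropic version of (2) is

$$W=\Phi(|\boldsymbol\gamma|)+\tfrac12K(e_2+e_3)^2+\tfrac12G_T(e_2-e_3)^2,\qquad K\ge0.$$

In plane strain this reduces to (2) with $E=K+G_T$.

Replace $J$ by $\nabla_\perp w\cdot\mathbf v_x-w_x\operatorname{div}_\perp\mathbf v$. As in §3.1.2, its integral is a lateral boundary term, of magnitude at most $\frac12|\partial\omega|\Delta\sqrt{2L\Delta}$. It is invariant under rotation of the transverse axes, so at any point one may take $\mathbf a=(\cos\alpha,\sin\alpha,0)$. Referring $F$ to $\mathbf n$ and the third axis,

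$$J=(2+F_{22}-F_{33})u-\gamma_2\sin\alpha .$$

Since $\det F>0$, one has $|F_{22}-F_{33}|\le|e_2-e_3|$. Dropping the term in $K$ and minimizing over the strains therefore gives (14) with $E$ replaced by $G_T$.

Write $p_*(E)$ for the pressure (8), and suppose that (7) and (9) hold for both $E=G_T$ and $E=K+G_T$. For a rod long enough to contain the plane band,

$$p_*(G_T)-\lambda(G_T)\frac{|\partial\omega|}{|\omega|}\sqrt{\frac{L\Delta}2}\ \le\ \frac{\inf U}{|\omega|\Delta}\ \le\ p_*(K+G_T).$$

For illustration, take $G_T$ to be one third of the transverse modulus in §4.1. Then $\gamma_*=0.735$, condition (9) holds, and $p_*(G_T)=0.943$ kN/mm². Apart from the edge term, no three-dimensional pattern can undercut the plane band by as much as 2%.

## 5 Concluding remarks

The straight kink band that earlier models assume has been shown to be the global energy minimizer for the laminate of [4]. Its orientation, final rotation and pressure are fixed by the interlamina properties through (7) and (8), with no lock-up rule. Two ingredients are responsible.

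1. *Compatibility.* The Jacobian of the displacement integrates to zero over a repeating cell. This reduces minimization over all deformations to an inequality in one angle.
2. *Bending.* Each band boundary costs at least $\Gamma_-$ in the thin-lamina limit. This restricts the number of bands and sets the width of the first one.

The boundary energy and the three-dimensional pressure have been bracketed closely, but not determined exactly. Softening in shear, and hardening laws for which (9) fails, are not covered. The results concern global minima of a path-independent energy, so they do not describe how an imperfect specimen reaches them. Closer quantitative prediction will require shear data at strains of order one. For another convex shear law, optimality of the band can be tested by checking the sign of the single function (14).
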